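\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\na}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\title{A Local Classification of Quasi-Spherical Static Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Harvie and Wang showed that a static vacuum metric $u^2(\theta,r)dr^2+r^2g_{S^{n-1}}$ on $\mathbb S^{n-1}\times(r_0,\infty)$ with positive potential is a Schwarzschild metric. We prove that this rigidity is local. It holds on arbitrarily small open sets, for every cosmological constant, and for potentials of any sign. More generally, we classify the static metrics $u^2dr^2+r^2\sigma$ for an arbitrary cross-section metric $\sigma$. It follows that a closed, totally umbilical inverse mean curvature flow in a static manifold with positive potential is a Kottler foliation, however short its time interval. We also show that uniqueness fails in every dimension for quasi-spherical metrics with shear.
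\end{abstract}

\tableofcontents

\section{Introduction}
Fix $n\ge3$ and $\lambda\in\R$. We call a connected Riemannian manifold $(M^n,g)$ \emph{static with constant $\lambda$} if it carries a smooth function $V\not\equiv0$, a \emph{static potential}, such that
\begin{equation}\label{static}
\Hess_gV=V(\Ric_g-\lambda g),\qquad \Delta_gV=-\lambda V.
\end{equation}
Where $V\ne0$, this says that $-V^2d\tau^2+g$ is an Einstein metric with constant $\lambda$. We impose no sign on $V$. The basic examples are the \emph{Kottler metrics}
\begin{equation}\label{kottler}
g=\frac{dr^2}{f(r)}+r^2\sigma,\qquad f(r)=k-\frac{2m}{r^{n-2}}-\frac\lambda n r^2,\qquad \Ric_\sigma=(n-2)k\,\sigma,
\end{equation}
with potential $\sqrt f$. Schwarzschild space is the case in which $\lambda=0$ and $\sigma$ is the unit sphere.

We study metrics of the form
\begin{equation}\label{qs}
M=\Sigma^{n-1}\times I,\qquad g=u^2(\theta,r)\,dr^2+r^2\sigma,\qquad u>0.
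\end{equation}
Here $(\Sigma,\sigma)$ is a connected Riemannian manifold, possibly incomplete, and $I\subset(0,\infty)$ is an open interval. These are the metrics swept out by a totally umbilical inverse mean curvature flow (IMCF). When $\sigma$ is round, they are Bartnik's quasi-spherical metrics \cite{B} with zero shear.

The main theorem of Harvie and Wang \cite[Theorem 1.2]{HW1} states that a static metric \eqref{qs} is Schwarzschild if $\Sigma$ is the whole unit sphere, $I=(r_0,\infty)$, $\lambda=0$ and $V>0$. They use it to settle the equality case of McCormick's static Minkowski inequality \cite{Mc}. Their proof starts from the expansions at $r=\infty$ of Bartnik and Shi--Tam \cite{B,ST} and works with spherical harmonics. For $\lambda<0$ and $n=3$, they later obtained Kottler rigidity \cite{HW2} by a different route. It passes through the equality case of the Heintze--Karcher inequality \cite{BFP}, applied to a region bounded by a horizon.

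Our first theorem needs neither an end nor a horizon. We call $\sigma$ Einstein if $\Ric_\sigma$ is a constant multiple of $\sigma$.

\begin{theorem}[Local Uniqueness of Quasi-Spherical Static Metrics]\label{main}
Let the metric \eqref{qs} be static with constant $\lambda$ and potential $V$. Assume that
\begin{itemize}
\item[(a)] $\sigma$ is Einstein, for instance an open piece of the round sphere, or
\item[(b)] $\Sigma$ is closed and $V>0$.
\end{itemize}
Then $g$ is a Kottler metric: $u=f^{-1/2}$ with $f$ and $\sigma$ as in \eqref{kottler}. If $m\ne0$, then $V$ is a constant multiple of $\sqrt f$. In case (b) this also holds for $m=0$, unless $(\Sigma,\sigma)$ is a round sphere.
\end{theorem}

The theorem of \cite{HW1} is a special case, since a positive affine function on the exterior of a Euclidean ball is constant. We deduce Theorem \ref{main} from a classification that assumes nothing about $\Sigma$, $I$, $\lambda$ or $V$.

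\begin{theorem}[Classification]\label{class}
The metric \eqref{qs} is static with constant $\lambda$ if and only if there are $k,m\in\R$ such that $f=k-2mr^{2-n}-\frac\lambda nr^2$ is positive on $I$ and one of the following holds.
\begin{itemize}
\item[(I)] $u=f^{-1/2}$ and $\Ric_\sigma=(n-2)k\sigma$.
\item[(II)] $u=f^{-1/2}$, $m=0$, and $(\Sigma,\sigma)$ has a static potential $v$ with constant $(n-1)k$.
\item[(III)] $\lambda=0$ and $u=e^{\vp}f^{-1/2}$ for a nonconstant function $\vp$ on $\Sigma$. Moreover, there is $p\in\mathbb C\setminus\{1\}$ with $m(2p+n-2)=0$ such that, for $s=\frac{p+n-2}{p-1}$,
\begin{align}
\Ric_\sigma&=(1+s)\na^2\vp+(1+s^2)\,d\vp\otimes d\vp+k(p+n-2)e^{-2\vp}\sigma,\label{S1}\\
\Delta\vp+(1+s)|\na\vp|^2&=-kp(p-1)e^{-2\vp}.\label{S2}
\end{align}
\end{itemize}
In the three cases, potentials are given by $\sqrt f$, $rv$ and $\operatorname{Re}(r^pe^{s\vp})$ respectively. Case (III) cannot occur if $\Sigma$ is closed or $\sigma$ is Einstein.
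\end{theorem}

\begin{remark}
Case (III) occurs in every dimension, so Theorem \ref{main} fails if both (a) and (b) are dropped. The plane-symmetric metric $x_n^{4/(n-2)}\sum dx_i^2$ on $\{x_n>0\}$ is static with $\lambda=0$ and $V=1/x_n$. With $\theta=x/|x|$ and $r=|x|^{n/(n-2)}$, it has the form \eqref{qs} over an open hemisphere, with $u=\frac{n-2}{n}\theta_n^{2/(n-2)}$ and $\sigma=\theta_n^{4/(n-2)}g_{S^{n-1}}$. For $n\ge4$, case (II) with $\Sigma=\mathbb S^1\times\mathbb S^{n-2}$ shows that positivity is needed in (b).
\end{remark}

\subsection{Applications and limits of the main theorems}
The Minkowski inequalities of \cite{BHW,Mc,HW1,HW2} all rest on one differential inequality along IMCF. We determine its equality case on any time interval.

\begin{cor}[Local Rigidity in the Minkowski Monotonicity]\label{imcf}
Let $(M,g)$ be static with any constant $\lambda$ and with $V>0$. Let $F:\Sigma\times(t_0,t_1)\to M$ be a smooth IMCF of closed connected hypersurfaces $\Sigma_t$. Then
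\begin{equation}\label{mono}
\frac d{dt}\int_{\Sigma_t}VH\le\frac{n-2}{n-1}\int_{\Sigma_t}VH+2\int_{\Sigma_t}\frac{\partial V}{\partial\nu}.
\end{equation}
Equality holds for all $t\in(t_0,t_1)$ if and only if $F^*g$ is a Kottler metric with the $\Sigma_t$ as its slices.
\end{cor}

For $\lambda=0$, the static Minkowski functional of \cite{Mc,HW1} therefore drops strictly over every time interval on which the flow is not a Kottler foliation.

One might hope for more, namely uniqueness among all of Bartnik's quasi-spherical metrics
\begin{equation}\label{shear}
g=u^2dr^2+r^2(g_{S^{n-1}})_{ab}(d\theta^a+\beta^adr)(d\theta^b+\beta^bdr),
\end{equation}
or among all metrics foliated by umbilical spheres. Both statements are false.

\begin{theorem}[Non-Uniqueness with Shear]\label{counter}
For every $n\ge3$ there is an asymptotically flat static manifold with $\lambda=0$ and $V>0$ that is nowhere locally isometric to a Schwarzschild space and has the following properties.
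\begin{itemize}
\item[(i)] Near infinity, the metric has the form \eqref{shear}.
\item[(ii)] Near infinity, the manifold also has a foliation by totally umbilical spheres.
\end{itemize}
\end{theorem}

We do not treat the intermediate case of \eqref{shear} in which $\beta$ is a conformal Killing field on each sphere.

\subsection{Methods and structure of the paper}
The central step is to show that $u$ is a function of $r$ times a function of $\theta$. Section \ref{sec:eq} records the static equations. Section \ref{sec:red} shows that, if $u$ does not separate, then on some open set everything depends on $r$ and one further variable $\zeta$. This gives an overdetermined polynomial system.

Section \ref{sec:alg} analyzes that system in a differential field. If $\partial_\zeta\log u$ depended on $r$, it would have a pole with respect to some valuation, and we show that no such pole is compatible with the equations. The idea of testing a system at its movable singularities goes back to Kovalevskaya and Painlev\'e. We apply it to Taylor series, so we need neither analyticity nor unique continuation.

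Theorems \ref{main} and \ref{class} are proved in Section \ref{sec:proof}. Corollary \ref{imcf} and Theorem \ref{counter} are proved in Section \ref{sec:app}, the latter using an existence theorem of An and Huang \cite{AH}.

\section{Static equations in polar coordinates}\label{sec:eq}
Throughout, we write
\[
N=n-1,\qquad t=\log r,\qquad y=u^{-2},\qquad \Lambda=\lambda r^2 .
\]
A dot denotes $\partial_t$. The symbols $d,\na,\Delta,\Ric,R$ refer to $(\Sigma,\sigma)$, and $(\cdot)^\circ$ is the trace-free part. Along each geodesic, \eqref{static} is a linear ODE for $V$. Hence $\{V\neq0\}$ is dense, and $R_g=N\lambda$.

\begin{prop}\label{eqs}
A function $V\not\equiv0$ is a static potential for \eqref{qs} if and only if
\begin{align}
\na^2V+y\dot V\sigma&=V\Big[\Ric-u^{-1}\na^2u-\big(\tfrac12\dot y+(N-1)y+\Lambda\big)\sigma\Big],\label{E1}\\
d\dot V-dV&=\big(\dot V+(N-1)V\big)u^{-1}du,\label{E2}\\
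u^{-1}\Delta u&=\tfrac12(R-N\Lambda)-\tfrac N2\big(\dot y+(N-1)y\big).\label{E3}
\end{align}
These equations imply
\begin{equation}\label{E4}
\Delta V=\tfrac12(R-N\Lambda)V-\tfrac N2y\big(2\dot V+(N-1)V\big).
\end{equation}
\end{prop}

\begin{proof}
Let $\nu=u^{-1}\partial_r$. As in \cite[Section 4]{HW1}, on vectors tangent to $\Sigma$ we have
\begin{gather*}
\Ric_g=\Ric-u^{-1}\na^2u-\big(\tfrac12\dot y+(N-1)y\big)\sigma,\qquad \Hess_gV=\na^2V+y\dot V\sigma,\\
r\Ric_g(\nu,\cdot)=(N-1)u^{-2}du,\qquad r\Hess_gV(\nu,\cdot)=d(\dot V/u)-u^{-1}dV.
\end{gather*}
Also $r^2\Ric_g(\nu,\nu)=-u^{-1}\Delta u-\frac N2\dot y$. Thus \eqref{E1} and \eqref{E2} are the tangential and mixed components of $E:=\Hess_gV-V(\Ric_g-\lambda g)=0$, and \eqref{E3} is the equation $R_g=N\lambda$. Subtracting $V$ times \eqref{E3} from the trace of \eqref{E1} gives \eqref{E4}.

Conversely, assume \eqref{E1}--\eqref{E3}. Then $E=\tau\,\nu^\flat\otimes\nu^\flat$ with $\tau=\operatorname{tr}_gE=\Delta_gV+\lambda V$. The Bianchi identity gives $(\dv_gE)(\nu)=\nu(\tau)$, while direct computation gives $\nu(\tau)+H\tau$. Since $H=N/(ru)\ne0$, we get $\tau=0$.
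\end{proof}

The next two sections prove the following.

\begin{prop}[Separation]\label{sep}
If \eqref{qs} is static, then $\partial_t\,d\log u=0$ on $M$.
\end{prop}

\section{Reduction to two variables}\label{sec:red}
\begin{lemma}\label{reduce}
Suppose that \eqref{qs} is static and $\partial_t\,d\log u\not\equiv0$. Then $y$ and further smooth functions $A,B,q,\Pi$ of two variables $(t,\zeta)$, together with functions $G,T,\mu$ of $\zeta$ alone, satisfy the following on some open subset of $\R^2$. We have $G\ne0$, $y\neq0$, $\dot B\ne0$ and
\begin{gather}
\dot A=q'=q(B-A)+NB,\label{a}\\
A'+A^2=\Pi,\qquad B'+B^2=T-\Pi,\qquad y'=-2By,\label{b}\\
G\Pi+\tfrac N2G'A+\tfrac N2y(2q+N+1)=\tfrac12(R-N\Lambda),\label{c}\\
\dot y=-2(q+N)y-2W,\qquad W:=\tfrac12G'(A+B)+\Lambda-\mu.\label{d}
\end{gather}
Here a prime denotes $\partial_\zeta$, and $R=N\mu+GT$.
\end{lemma}

\begin{proof}
Put $a=\log|V|-t$, $b=\log u$ and $q=\dot a$. We work on an open product set on which $V$, $db$ and $d\dot b$ do not vanish, and we shrink it as needed. Equation \eqref{E2} reads
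\begin{equation}\label{codazzi}
dq=q\,d(b-a)+N\,db.
\end{equation}
Its exterior derivative is $dq\wedge d(b-a)=0$. Wedging \eqref{codazzi} with $d(b-a)$ then gives $da\wedge db=0$, and hence also $dq\wedge db=0$.

We claim that, after shrinking, $\ker db$ is independent of $t$. Where $da\ne0$, the form $\partial_tda=dq$ is parallel to $da$, so $\ker da=\ker db$ does not depend on $t$. If instead $da\equiv0$, then $q=-N$ by \eqref{codazzi}. In that case \eqref{E4} gives $N(N-1)y=N\Lambda-R$, so $dy$ does not depend on $t$. This proves the claim. Consequently $a$ and $b$ are functions of $(t,x)$, where $x=b(t_0,\cdot)$ for a fixed $t_0$.

The trace-free part of \eqref{E1} is
\[
\big(\na^2(a+b)+da\otimes da+db\otimes db\big)^\circ=\Ric^\circ.
\]
Differentiating in $t$ and writing $\chi=\dot a+\dot b$, we obtain
\begin{equation}\label{conc}
\chi_x(\na^2x)^\circ+\big(\chi_{xx}+2a_x\dot a_x+2b_x\dot b_x\big)(dx\otimes dx)^\circ=0.
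\end{equation}
If $\chi_x\equiv0$, this gives $(b_x-a_x)\dot b_x=0$, so $a_x\equiv b_x$. Then $2\dot b_x=\chi_x=0$, a contradiction. So we may assume $\chi_x\ne0$.

At a fixed time, \eqref{conc} now shows that some reparametrization $\zeta=\zeta(x)$ satisfies $(\na^2\zeta)^\circ=0$. It follows that $G=|\na\zeta|^2>0$ is a function of $\zeta$, and that $\na^2\zeta=\frac12G'\sigma$.

Set $A=a'$, $B=b'$ and $\Pi=A'+A^2$. Then \eqref{E1} says that $\Ric=T\,d\zeta\otimes d\zeta+\mu\sigma$, where
\[
T=\Pi+B'+B^2,\qquad \mu=\tfrac12G'(A+B)+\tfrac12\dot y+(q+N)y+\Lambda.
\]
Since $\Ric$ is independent of $t$, so are $T$ and $\mu$. This proves \eqref{b} and \eqref{d}. Equations \eqref{a} and \eqref{c} are \eqref{codazzi} and \eqref{E4}.
\end{proof}

\section{Separation of variables}\label{sec:alg}
Let $\K$ be a field of characteristic zero with two commuting derivations, written as a prime and a dot. Let $\K_0$ be the kernel of the dot. An element that is algebraic over $\K_0$ lies in $\K_0$.

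\begin{theorem}\label{alg}
Let $G,T,\mu\in\K_0$ and $A,B,q,\Pi,y,\Lambda\in\K$ satisfy \eqref{a}--\eqref{d} for an integer $N\ge2$. Assume that $Gy\ne0$, $\Lambda'=0$ and $\dot\Lambda=2\Lambda$. Then $\dot B=0$.
\end{theorem}

This implies Proposition \ref{sep}. Indeed, the Taylor series at a point of the functions in Lemma \ref{reduce} satisfy these hypotheses in the fraction field of $\R[[t-t_0,\zeta-\zeta_0]]$, although $\dot B\ne0$.

\subsection{Consequences of the system}
Put $\K_1=\K_0(\Lambda)$. Both derivations preserve $\K_0$ and $\K_1$. We write
\[
S=A+B,\qquad\delta=B-A,\qquad Y=y/G.
\]
Give $A,B$ weight $1$ and $\Pi,y$ weight $2$. The symbol $O_j$ stands for a polynomial in $A,B,\Pi,y$ over $\K_1$ whose monomials have weight at most $j$.

By \eqref{a} and \eqref{b}, the element $\mathcal M=y(2q+N+1)$ satisfies
\[
\mathcal M'+S\mathcal M=y\big((N+1)A+(N-1)B\big).
\]
Substituting for $\mathcal M$ from \eqref{c}, we obtain
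\begin{gather}
-\tfrac2NG\Pi'=AJ+B\big(\tfrac2NG\Pi+(N-1)y+\Lambda-\tfrac RN\big)+\big(1+\tfrac2N\big)G'\Pi-\tfrac{R'}N,\label{Pi}\\
\text{where}\quad J=\tfrac2NG\Pi+(N+1)y+G'B+G''+\Lambda-\tfrac RN.\notag
\end{gather}
In particular, $(O_j)'=O_{j+1}$.

Since $\dot B=-\frac12(\dot y/y)'$, equation \eqref{d} gives
\begin{equation}\label{Bdot}
\dot B=q'+Z/y,\qquad Z:=W'+2BW=O_2.
\end{equation}
Eliminating $q$ from \eqref{c} and \eqref{d} gives $\dot y=(1-N)y-2\omega$. Therefore we also have
\begin{equation}\label{Bdot2}
y\dot B=\omega'+2B\omega,\qquad\omega:=\tfrac12G'B-\tfrac GN\Pi+\tfrac\Lambda2+\tfrac R{2N}-\mu.
\end{equation}

Next apply the dot to $S'+A^2+B^2=T$. By \eqref{a} and \eqref{Bdot}, this gives $y(q''+Sq')=-\frac12Z'-2BZ=O_3$. On the other hand, differentiating \eqref{a} gives
\begin{equation}\label{qpp}
q''+Sq'=q(\delta^2-2\Pi+T)+N(B^2-\Pi+T).
\end{equation}
By \eqref{c}, $yq=-G\big(\frac\Pi N+\frac{N+1}2Y\big)+O_1$. Combining these three identities, we find
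\begin{equation}\label{Psi}
\Big(\frac\Pi N+\frac{N+1}2Y\Big)(2\Pi-\delta^2)+NY(B^2-\Pi)=O_3.
\end{equation}
Up to lower weight and monomials containing $B$ or $y$, we have $\Pi'=-A\Pi$ and $\delta'=A^2-2\Pi$. Hence \eqref{Psi} and its derivative have the form
\begin{equation}\label{Psi2}
\Pi(2\Pi-A^2)=B\,O_3+y\,O_2+O_3,\qquad A\Pi(8\Pi-3A^2)=B\,O_4+y\,O_3+O_4.
\end{equation}

We also need a standard fact about Puiseux series. Let $\partial$ be one of the two derivations and let $\F_0$ be $\K_0$ or $\K_1$. Let $z_1,\dots,z_j\in\K$ be algebraically independent over $\F_0$, with positive integer weights $w_i$ and $w_1=1$. The weighted degree on $\F_0(z)$ extends to any algebraic extension, with $-\deg$ a valuation. Every such extension arises by expanding in Puiseux series in $1/z_1$ over the algebraic closure of $\F_0(z_2/z_1^{w_2},\dots,z_j/z_1^{w_j})$.

Derivations extend uniquely to algebraic extensions. So for $\eta\ne0$ algebraic over $\F_0(z)$,
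\begin{equation}\label{chain}
\partial\eta=\partial_0\eta+\sum_i\frac{\partial z_i}{z_i}\,z_i\partial_{z_i}\eta,
\end{equation}
where $\partial_0$ agrees with $\partial$ on $\F_0$ and kills the $z_i$. The operators $\partial_0$ and $z_i\partial_{z_i}$ act on Puiseux series term by term and do not raise the degree. If $\deg$ is defined on a field that also contains the $\partial z_i$, it follows that
\begin{equation}\label{norm}
\deg(\partial\eta/\eta)\le\max_i\{0,\ \deg(\partial z_i/z_i)\}.
\end{equation}

\subsection{Absence of movable poles}
\begin{lemma}\label{poles}
Let $\F_0$ be $\K_0$ or $\K_1$. If $\F_0(\Lambda,y,B)$ has transcendence degree at most one over $\F_0$, then $B$ is algebraic over $\F_0$.
\end{lemma}

\begin{proof}
Suppose not. Since $B=-y'/2y$, the element $y$ is transcendental too. Let $\F$ be the algebraic closure of $\F_0(B)$ in $\K$. It contains $\Lambda$, $y$ and $y'$. As it is algebraic over $\F_0(y)$, it is closed under the prime. So it contains $\Pi$ and $J$. If $J\ne0$, it also contains $A$ and $q$, by \eqref{Pi} and \eqref{c}.

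Expand $\F$ in Puiseux series in $1/B$. We write $O(\eta)$ for a term of degree at most $\deg\eta$, and $o(\eta)$ for a term of smaller degree. With $h=B'/B$, formula \eqref{chain} gives
\[
\eta'/\eta=(\deg\eta+o(1))h+O(1).
\]
Taking $\eta=y$ shows that $\deg h>0$. Put $\xi=-1/(h\deg h)$ and $\ord\eta=-\deg\eta/\deg h$. Then $\ord\xi=1$, $\ord B<0$, and
\begin{equation}\label{ord}
\xi\eta'/\eta=\ord\eta+o(1)\qquad\text{for all }0\ne\eta\in\F.
\end{equation}
Thus $\xi$ plays the role of the distance to a pole of $B$.

Since $\Lambda'=0$, we have $\Lambda=O(1)$. Let $\beta=-\frac12\ord y\in\mathbb Q$. From \eqref{b} and \eqref{ord},
\[
\xi B=\beta+o(1),\qquad \xi^2\Pi=\beta(1-\beta)+o(1).
\]
If $\beta=0$, then $B'$ dominates $B^2$ and $T$, so $\ord\Pi=\ord B-1<-1$.

Suppose first that $J=0$. Then $\frac2NG\Pi+(N+1)y=O(\xi^{-1})$. For $\beta=0$ this fails because $\ord\Pi<-1$ and $\ord y=0$. For $\beta=1$ it fails because $\ord y=-2<\ord\Pi$. For every other $\beta$ it fails because $\ord\Pi=-2\ne\ord y$.

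So $J\neq0$ and $A,q\in\F$. From $A'+A^2=\Pi=O(\xi^{-2})$ we get $\xi A=\alpha+o(1)$, where
\begin{equation}\label{circle}
\alpha^2+\beta^2=\alpha+\beta.
\end{equation}
Equation \eqref{c} becomes
\begin{equation}\label{bal}
y(2q+N+1)=-\tfrac2NG\Pi+O(\xi^{-1}).
\end{equation}
If $\ord q<0$, then \eqref{a} and \eqref{ord} give $\ord q=\beta-\alpha$. There are three cases.

\emph{Case 1: $\beta=0$.} Here $\alpha\in\{0,1\}$. By \eqref{bal}, $\ord q=\ord\Pi<-1$. This contradicts $\ord q=-\alpha$.

\emph{Case 2: $\beta\ne0$ and $\ord q<0$.} Then $\alpha$ is rational and $\alpha>\beta$. The only real point of the circle \eqref{circle} with $\alpha+\beta\ge2$ is $(1,1)$. So $\ord(yq)=-\alpha-\beta>-2$, and \eqref{bal} forces $\beta=1$. Then $\alpha\in\{0,1\}$, contradicting $\alpha>\beta$.

\emph{Case 3: $\beta\ne0$ and $q=q_0+o(1)$.} Then $\xi q'=o(1)$, so \eqref{a} gives $q_0(\beta-\alpha)+N\beta=0$. If $\beta<1$, the left side of \eqref{bal} is $o(\xi^{-2})$ and the right side is not. So $\beta\ge1$. The right side of \eqref{bal} is then $o(y)$, which forces $2q_0+N+1=0$. Hence $\alpha=-\frac{N-1}{N+1}\beta$. Now \eqref{circle} gives $\beta=\frac{N+1}{N^2+1}<1$, a contradiction.
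\end{proof}

\subsection{The leading-order system}
The next lemma concerns the terms of top weight in \eqref{a}--\eqref{d}. Its symbols are independent of those above.

\begin{lemma}\label{model}
In a field of characteristic zero with two commuting derivations, there is no solution with $BY\ne0$ of
\begin{gather*}
\dot A=\dot B=q'=q(B-A)+NB,\qquad A'+A^2=\Pi=-B'-B^2,\\
Y'=-2BY,\qquad\Pi=-\tfrac N2Y(2q+N+1).
\end{gather*}
\end{lemma}

\begin{proof}
Again put $S=A+B$ and $\delta=B-A$. The dot kills $\delta$, and hence also $\delta'$ and $\delta''$. The equations give
\[
S'=-\tfrac12(S^2+\delta^2),\qquad -2\Pi=\delta'+\delta S,\qquad\Pi'+S\Pi=-\tfrac N2Y(NS-\delta).
\]
Eliminating $\Pi$, we get
\begin{equation}\label{rat}
NY(NS-\delta)=\tfrac12\delta S^2+2\delta'S+\delta''-\tfrac12\delta^3.
\end{equation}

Suppose that $\dot S\ne0$. Then $S$ is transcendental over the kernel of the dot. Also $\delta\ne0$, since otherwise $YS=0$. By \eqref{rat}, $Y$ is a rational function of $S$ over that kernel, with a simple pole at $S=\infty$. Expanding there gives $Y'/Y=-\frac12S+O(1)$. This contradicts $Y'/Y=-S-\delta$.

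So $2q'=\dot S=0$. Then $q\delta+NB=0$, which shows that $q\ne0$ and $A=cB$ with $c=1+N/q\ne1$ and $c'=0$. The two formulas for $\Pi$ in terms of $A$ and $B$ give
\[
(1+c)\Pi=c(c-1)B^2.
\]
If $c=0$, then $q=-N$ and $\Pi=0$, which forces $Y=0$. If $c\ne0$, then $\Pi\ne0$ and $2B'/B=\Pi'/\Pi=Y'/Y=-2B$. This gives $\Pi=-B'-B^2=0$. Both are contradictions.
\end{proof}

\begin{lemma}\label{dep}
In the setting of Theorem \ref{alg}, $B$ and $y$ are algebraically dependent over $\K_1$.
\end{lemma}

\begin{proof}
Suppose not. The field $\mathbb L=\K_1(A,B,\Pi,y)$ contains $q$ and is closed under both derivations. We build a transcendence basis of $\mathbb L$ over $\K_1$. Start with $B$ and $y$. Add $A$ if it is transcendental over $\K_1(B,y)$, and then add $\Pi$ if it is transcendental over $\K_1(B,y,A)$. Give the basis elements their weights, and extend the weighted degree to $\mathbb L$. In particular $\deg B=1$ and $\deg y=2$.

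We claim that $e:=\max\{\deg A,\frac12\deg\Pi\}\le1$. Suppose $e>1$. The right sides in \eqref{Psi2} then have degrees less than $4e$ and $5e$.

If $\deg\Pi=2e$, the first relation gives $A^2=2\Pi+o(\Pi)$. The left side of the second relation then has degree $5e$, which is impossible.

Hence $\deg\Pi<2e$ and $\deg A=e$. So $A$ is not a basis element, and it is algebraic over $\K_1(B,y)$. The element $A'/A=\Pi/A-A$ has degree $e$. Applying \eqref{norm} with $z=(B,y)$ and using \eqref{b}, we get $e\le\max\{1,\deg\Pi-1\}$. Thus $\deg\Pi\ge e+1$. But now $\Pi A^2$ has strictly larger degree than every other monomial in \eqref{Psi}. This is impossible, and the claim follows.

By \eqref{c} we now have $\deg q\le0$, and so $\deg q'\le1$. Let $z$ be a basis element of weight $j$. Then $\deg z'\le j+1$. Also $\deg\dot z\le j$, by \eqref{a}, \eqref{d}, \eqref{Bdot}, \eqref{qpp} and the identity $\dot\Pi=q''+2Aq'$. By \eqref{norm}, every $\eta\in\mathbb L$ satisfies
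\[
\deg\eta'\le\deg\eta+1,\qquad\deg\dot\eta\le\deg\eta.
\]
The two derivations therefore induce commuting derivations of degrees $1$ and $0$ on the graded domain $\bigoplus_j\{\deg\le j\}/\{\deg<j\}$, and on its fraction field.

Take the classes of $A,B,\Pi,Y,q$ in degrees $1,1,2,2,0$. Those of $B$ and $Y$ are nonzero. The top-degree parts of \eqref{a}--\eqref{c} and \eqref{Bdot} are exactly the equations of Lemma \ref{model}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
By Lemmas \ref{dep} and \ref{poles}, $B$ is algebraic over $\K_1$. Hence so are $\Pi$, $\omega$, $\omega'$ and $\dot B$. Suppose that $\dot B\ne0$. Then \eqref{Bdot2} shows that $y$ is algebraic over $\K_1=\K_0(\Lambda)$. So Lemma \ref{poles} applies with $\F_0=\K_0$ and gives $B\in\K_0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{class}}\label{sec:proof}
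Let \eqref{qs} be static. By Proposition \ref{sep}, $u=e^{\vp(\theta)}f(r)^{-1/2}$ for some functions $\vp$ and $f>0$. Equation \eqref{E3} becomes
\[
\dot f+(N-1)f+\Lambda e^{2\vp}=\tfrac1Ne^{2\vp}\big(R-2e^{-\vp}\Delta e^\vp\big).
\]
Applying $\partial_t$ and $d$ gives $\lambda\,d\vp=0$. If $\vp$ is constant, we normalize it to be $0$. In all cases the left side then depends only on $r$ and the right side only on $\theta$, so both equal a constant $(N-1)k$. Hence $f=k-2mr^{2-n}-\frac\lambda nr^2$ for some $m$, and
\begin{equation}\label{w}
e^{-\vp}\Delta e^\vp=\tfrac12R-\tfrac12N(N-1)ke^{-2\vp}.
\end{equation}

\subsection{The case $\vp=0$}\label{sec:rad}
Here $R=N(N-1)k$. By \eqref{E2}, $V=rv(\theta)+z(r)$ for some functions $v$ and $z$. The trace-free part of \eqref{E1} is
\[
r(\na^2v)^\circ=(rv+z)\Ric^\circ.
\]

If $\Ric^\circ\not\equiv0$, then $z/r$ is constant, and we may absorb it into $v$. With $V=rv$, equation \eqref{E1} becomes
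\[
\na^2v=v\big(\Ric-(Nk-(N+1)mr^{1-N})\sigma\big).
\]
So $m=0$, and we are in case (II).

If $\Ric^\circ\equiv0$, we are in case (I), and we determine $V$. If $v$ is constant, then \eqref{E4} gives $\dot V/V=\dot f/2f$, so $V$ is a multiple of $\sqrt f$. If $v$ is not constant, the differential of \eqref{E4} reads
\[
d\Delta v=\big(-Nk+N(N+1)mr^{1-N}\big)dv,
\]
which forces $m=0$. If in addition $\Sigma$ is closed, then $k>0$, and $\na^2v=-kv\sigma$ after adding a constant to $v$. By Obata's theorem \cite{O}, a closed manifold with such a nonconstant function is a round sphere.

\subsection{The case of nonconstant $\vp$}
Now $\lambda=0$. We use the following observation twice. Suppose that, on a small open set where $d\vp\ne0$,
\[
\na^2\vp=\psi\sigma-\gamma\,d\vp\otimes d\vp
\]
for a function $\psi$ and a constant $\gamma$. Then $\Gamma=|\na\vp|^2$ is a function of $\vp$. Differentiating $\Gamma$, taking the trace, and applying the Ricci identity give
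\begin{equation}\label{gam}
\psi=\tfrac12\Gamma_\vp+\gamma\Gamma,\qquad\Delta\vp=N\psi-\gamma\Gamma,\qquad\Ric(\na\vp)=-(N-1)(\psi_\vp+\gamma\psi)\na\vp.
\end{equation}

\emph{Step 1: $V$ is an exponential polynomial in $t$.} By \eqref{E1}, each function $V(t,\cdot)$ solves
\begin{equation}\label{fin}
(\na^2v)^\circ=v\big(\Ric-e^{-\vp}\na^2e^\vp\big)^\circ.
\end{equation}
The divergence of \eqref{fin} expresses $d\Delta v$ linearly in $v$ and $dv$. So $(v,dv,\Delta v)$ obeys a linear ODE along every curve. Hence the solutions form a finite-dimensional space, and a nonzero solution cannot vanish on an open set.

Let $\mathcal W$ be the span of the functions $V(t,\cdot)$. It also contains $\dot V(t,\cdot)$. Equation \eqref{E2} says that $L_1\dot V=L_2V$, where
\[
L_1v=dv-v\,d\vp,\qquad L_2v=dv+(N-1)v\,d\vp.
\]
Thus $L_2\mathcal W\subset L_1\mathcal W$. If $\mathcal W$ contains $e^\vp P(\vp)$ for a polynomial $P\ne0$, it therefore contains $e^\vp\tilde P(\vp)$ with $\tilde P_\vp=P_\vp+NP$. The degree of $\tilde P$ exceeds that of $P$. Since $\dim\mathcal W<\infty$, we conclude that $e^\vp\notin\mathcal W$.

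So $L_1$ is injective on $\mathcal W$, and $\dot V=L_1^{-1}L_2V$ is a linear ODE in $\mathcal W$ with constant coefficients. Hence $V=\sum_pV_p$ is a finite sum over $p\in\mathbb C$, where $e^{-pt}V_p$ is a polynomial in $t$ with coefficients in $\mathcal W\otimes\mathbb C$.

Call $p$ an \emph{exponent} if $V_p\ne0$. The leading coefficient $v_p$ of this polynomial then satisfies
\[
(p-1)\,dv_p=(p+N-1)v_p\,d\vp.
\]
So $p\ne1$, and $v_p$ is a multiple of $e^{s\vp}$ with $s=\frac{p+N-1}{p-1}$. Inserting this in \eqref{fin}, we see that the trace-free part of \eqref{S1} holds for every exponent.

\emph{Step 2: the trace equations.} With $\mathcal D=2\partial_t+N-1$, equation \eqref{E4} splits into
\begin{equation}\label{split}
\big(\Delta-\tfrac12R\big)V_p+\tfrac N2ke^{-2\vp}\mathcal DV_p=Nm\,e^{-2\vp}r^{1-N}\mathcal DV_{p+N-1},\qquad p\in\mathbb C.
\end{equation}
Suppose that the right side vanishes for an exponent $p$. The leading coefficient gives
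\begin{equation}\label{v}
e^{-s\vp}\Delta e^{s\vp}=\tfrac12R-\tfrac N2k(2p+N-1)e^{-2\vp}.
\end{equation}
The sum of \eqref{w} and \eqref{v} is the trace of \eqref{S1}. Their difference is \eqref{S2}, because $s-1=N/(p-1)$ and
\begin{equation}\label{diff}
e^{-s\vp}\Delta e^{s\vp}-e^{-\vp}\Delta e^\vp=(s-1)\big(\Delta\vp+(1+s)|\na\vp|^2\big).
\end{equation}
If $m=0$, any exponent will do, and we are in case (III).

\emph{Step 3: $m\ne0$.} Let $p_0$ be an exponent of least real part. Equation \eqref{split} for $p=p_0-N+1$ gives $\mathcal DV_{p_0}=0$. Hence $p_0=-\frac{N-1}2$, and $V_{p_0}$ is a multiple of $r^{p_0}e^{s_0\vp}$ with $s_0=-\frac{N-1}{N+1}$. If $p_1=\frac{N-1}2$ is not an exponent, Step 2 applies to $p_0$ and gives case (III).

Suppose that $p_1$ is an exponent. Then $N\ne3$ and $s_1=\frac{3(N-1)}{N-3}$. Subtracting the trace-free parts of \eqref{S1} for $p_0$ and $p_1$ shows that \eqref{gam} applies with $\gamma=s_0+s_1$. A third exponent would give a different value of $\gamma$, so there is none. By Step 2, \eqref{S2} holds for $p_1$.

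Put $\kappa=s_1-s_0-2\neq-2$. Equation \eqref{split} for $p_0$ gives $e^{-s_0\vp}\Delta e^{s_0\vp}=\frac12R+ce^{\kappa\vp}$ with $c\ne0$. By \eqref{w} and \eqref{diff}, we therefore have
\[
\Delta\vp+(1+s_0)\Gamma=c_1e^{-2\vp}+c_2e^{\kappa\vp},\qquad\Delta\vp+(1+s_1)\Gamma=c_3e^{-2\vp},
\]
with $c_2\neq0$. Subtracting, $\Gamma=c_4e^{-2\vp}+c_5e^{\kappa\vp}$ with $c_5\ne0$. Insert this in the second equation, using $\Delta\vp=\frac N2\Gamma_\vp+(N-1)\gamma\Gamma$ from \eqref{gam}. The coefficient of $e^{\kappa\vp}$ gives
\[
0=\tfrac N2\kappa+(N-1)\gamma+1+s_1=\frac{3N(N-1)(N+3)}{(N-3)(N+1)},
\]
a contradiction.

We have shown that every static metric \eqref{qs} falls under (I), (II) or (III). Conversely, in these cases the functions $\sqrt f$, $rv$ and $r^pe^{s\vp}$ satisfy \eqref{E1}--\eqref{E3} by substitution. In case (III), one recovers \eqref{w} from \eqref{S1}, \eqref{S2} and \eqref{diff}, and one uses
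\[
\tfrac12\dot f+(p+N-1)f=k(p+N-1)-m(2p+N-1)r^{1-N}.
\]
By Proposition \ref{eqs}, the metrics (I)--(III) are static.

\subsection{Excluding case (III)}
Suppose that $\Sigma$ is closed. The real part of \eqref{S2} is
\[
\Delta\vp+(1+\operatorname{Re}s)|\na\vp|^2=ce^{-2\vp}
\]
for a real constant $c$. Evaluating at a maximum and at a minimum of $\vp$ gives $c=0$. The strong maximum principle then makes $\vp$ constant, a contradiction.

Suppose instead that $\Ric=(N-1)K\sigma$ with $K$ constant, and work where $d\vp\ne0$. By \eqref{S1}, $s\neq-1$, and \eqref{gam} applies with $\gamma=\frac{1+s^2}{1+s}$, which must be real. Equations \eqref{S1} and \eqref{S2} become
\begin{equation}\label{ein}
(1+s)\psi=(N-1)K-k(p+N-1)e^{-2\vp},\qquad N\psi+\frac{2s}{1+s}\Gamma=-kp(p-1)e^{-2\vp}.
\end{equation}
The last identity in \eqref{gam} is $\psi_\vp+\gamma\psi=-K$. It yields
\[
K\big((N-1)\gamma+1+s\big)=0,\qquad k(p+N-1)(\gamma-2)=0.
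\]
If $K\ne0$, then $s$ is real and $(N-1)(1+s^2)+(1+s)^2=0$, which is absurd. So $K=0$, and three possibilities remain.
\begin{itemize}
\item If $k=0$, then $m\ne0$ and so $s=s_0\ne0$. Now \eqref{ein} gives $\Gamma=0$.
\item If $k\ne0$ and $p=1-N$, then $s=0$ and $\psi=0$. Now \eqref{ein} gives $kp(p-1)=0$.
\item If $\gamma=2$, then $s=1\pm\sqrt2$. So $p$ is irrational, $m=0$ and $k>0$. By \eqref{ein}, $\Gamma$ is a multiple of $e^{-2\vp}$, and hence $\psi=\Gamma$ by \eqref{gam}. Since $1+s>0$ and $p+N-1=\frac{Ns}{s-1}>0$, the first equation in \eqref{ein} gives $\Gamma<0$.
\end{itemize}
Each possibility is contradictory. This completes the proof of Theorem \ref{class}.

\begin{proof}[Proof of Theorem \ref{main}]
Under either hypothesis case (III) is excluded, so $\vp=0$. Suppose that $\Ric^\circ\not\equiv0$. Then we are in (b), and Section \ref{sec:rad} gives $V=rv$, where $v>0$ is a static potential on the closed manifold $\Sigma$. Integrating $\Delta v=-Nkv$ gives $k=0$. So $v$ is constant and $\Ric=0$, a contradiction. Hence $g$ is a Kottler metric. The assertions about $V$ were proved in Section \ref{sec:rad}.
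\end{proof}

\section{Applications and counterexamples}\label{sec:app}
\subsection{Umbilical inverse mean curvature flow}
\begin{proof}[Proof of Corollary \ref{imcf}]
We recall the computation of \cite{BHW,Mc}. Let $h$ be the second fundamental form of $\Sigma_t$. Along IMCF,
\[
\partial_tH=-\Delta_{\Sigma_t}H^{-1}-\big(|h|^2+\Ric_g(\nu,\nu)\big)H^{-1},
\]
and the area element grows at unit rate. For every $\lambda$, the static equations give $\Delta_{\Sigma_t}V+V\Ric_g(\nu,\nu)=-H\,\partial_\nu V$. Integrating by parts, we find
\[
\frac d{dt}\int_{\Sigma_t}VH=\frac{n-2}{n-1}\int_{\Sigma_t}VH+2\int_{\Sigma_t}\frac{\partial V}{\partial\nu}-\int_{\Sigma_t}\frac VH|h^\circ|^2.
\]
This proves \eqref{mono}, with equality exactly when $\Sigma_t$ is umbilical.

If every $\Sigma_t$ is umbilical, the induced metrics are $e^{2t/N}\sigma$ for a fixed $\sigma$. So $F^*g=H^{-2}dt^2+e^{2t/N}\sigma$. This has the form \eqref{qs} with $r=e^{t/N}$ and $u=N/(rH)$, and Theorem \ref{main}(b) applies. Conversely, Kottler slices are umbilical.
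\end{proof}

\subsection{Static ends with shear}
We use the following case of \cite[Theorem 3 and Corollary 8]{AH}. Let $\bar g$ be the Euclidean metric, and fix $\alpha\in(0,1)$ and $\varrho\in(\frac{n-2}2,n-2)$. Take a metric and a function on $\mathbb S^{n-1}$ that lie within a small $\epsilon$ of $(g_{S^{n-1}},n-1)$ in $C^{2,\alpha}\times C^{1,\alpha}$. Then they are the boundary metric and mean curvature of a static pair $(g,V)$ on $\R^n\setminus B_1$ with $\lambda=0$ and
\[
\|(g,V)-(\bar g,1)\|_{C^{2,\alpha}_{-\varrho}}\le C\epsilon.
\]
The pair is unique near $(\bar g,1)$ subject to two gauge conditions, both invariant under $O(n)$. One of them is $-\dv_{\bar g}g+\frac12d\operatorname{tr}_{\bar g}g+dV=0$. In this gauge the static equations form a quasilinear elliptic system. So $(g,V)$ is real analytic in $\{|x|>1\}$, and all its derivatives decay at the scale-invariant rates.

\begin{proof}[Proof of Theorem \ref{counter}]
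Let $P=nx_n^2-|x|^2$, and prescribe the data $(g_{S^{n-1}},\,N+\epsilon P)$. By uniqueness, $(g,V)$ is invariant under $\mathcal G=O(n-1)\times\{x_n\mapsto\pm x_n\}$.

\emph{The metric is not Schwarzschild.} Along a sequence $\epsilon\to0$, the functions $(V-1)/\epsilon$ converge in $C^2_{\rm loc}$ to a decaying harmonic function $v$. By \eqref{static}, $\Ric_g/\epsilon\to D^2v$. On the boundary, the Gauss equation gives
\[
2\Ric_g(\nu,\nu)=\tfrac{N-1}NH^2-|h^\circ|^2-N(N-1)=2(N-1)\epsilon P+O(\epsilon^2).
\]
So $\partial_r^2v=(N-1)P$ on the unit sphere. Hence $v$ is a nonzero multiple of $P|x|^{-n-2}$.

On $\{x_n=0\}$, the eigenvalues of $D^2v$ are proportional to $-(n+1)$, $1$ and $3$. So for a suitable small $\epsilon$, the tensor $\Ric_g$ has at least three distinct eigenvalues on an open set. By analyticity, this holds on a dense set. The Ricci tensor of a Schwarzschild space has at most two distinct eigenvalues. We fix this $\epsilon$.

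\emph{The two foliations.} Let $g_r$ be $r^{-2}$ times the pull-back of $g$ by $x\mapsto rx$, on the annulus $\{\frac12<|x|<2\}$. Then $g_r\to\bar g$ and $r\partial_rg_r\to0$ smoothly as $r\to\infty$. For a small $\mathcal G$-invariant function $\phi$ on the sphere, let $S_\phi$ be the radial graph of $1+\phi$. Its induced metric has the form $d\ell^2+\rho(\ell)^2g_{S^{N-1}}$.

For (i), we prescribe that $S_\phi$ have scalar curvature $N(N-1)$ with respect to $g_r$. The linearization at $(\phi,g_r)=(0,\bar g)$ is $-2(N-1)(\Delta+N)$. No nonzero first spherical harmonic is $\mathcal G$-invariant, so this is an isomorphism $C^{2,\alpha}\to C^{0,\alpha}$ on invariant functions. The implicit function theorem gives smooth solutions $\phi_r$ for large $r$, with $\phi_r\to0$ and $r\partial_r\phi_r\to0$. Hence the spheres $rS_{\phi_r}$ foliate a neighborhood of infinity.

The scalar curvature equation says that $\rho^{N-2}(1-\rho_\ell^2-\rho^2)$ is constant. This constant vanishes at a pole, so $\rho=\sin\ell$. Thus $rS_{\phi_r}$ is a round sphere of radius $r$. Parametrizing the leaves by geodesic polar coordinates about a pole puts $g$ in the form \eqref{shear}.

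For (ii), we solve $\dv\dv h^\circ=0$ on $S_\phi$, after multiplying by the area density. This is an equation between the invariant mean-zero functions in $C^{4,\alpha}$ and in $C^{0,\alpha}$. Its linearization $-\frac{N-1}N\Delta(\Delta+N)$ is again an isomorphism, and we obtain a foliation as before.

On each leaf, $\dv h^\circ$ is an invariant divergence-free vector field, so it vanishes. By invariance, $h^\circ=\tau\,(d\ell\otimes d\ell)^\circ$ for a bounded function $\tau$. The equation $\dv h^\circ=0$ says that $\tau\rho^N$ is constant. Evaluating at a pole gives $\tau=0$, so the leaves are umbilical.
\end{proof}

\end{document}
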